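# Kawamata–Viehweg vanishing on surfaces with pseudo-effective anticanonical divisor: the optimal characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Kawamata–Viehweg vanishing on every normal projective surface with pseudo-effective anticanonical divisor over an algebraically closed field of characteristic $p>7$. It fails on a K3 surface in characteristic $7$. For klt Calabi–Yau surfaces we also find the optimal bounds for Bogomolov–Sommese vanishing ($p>13$) and for formal log liftability ($p>19$).

## 1. Introduction

We work over an algebraically closed field $k$ of characteristic $p>0$.

### Previous results

Arvidsson [Arv, Theorem D] proved Kodaira vanishing for ample Weil divisors on log del Pezzo surfaces for $p>5$, using Lacini's classification [Lac]. Arvidsson, Bernasconi and Lacini [ABL] extended this to Kawamata–Viehweg vanishing on surfaces of del Pezzo type. Vanishing fails on such surfaces for $p=2,3,5$ [CT2, Ber, ABL]. There are extensions to imperfect fields [Bhu] and to threefolds of Fano type in large characteristic [Jia]. We do not pursue those two directions.

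For larger classes of surfaces, the best results known to me are Kawakami's.

* For a nef and big *integral* divisor $D$ on a normal projective surface, $H^1(X,K_X+D)=0$ if $\kappa(K_X)=-\infty$ and $p>5$, or if $\kappa(K_X)=0$ and $p>p_0$ [K1, Theorem 1.4].
* Kawamata–Viehweg vanishing holds for $p>p_0$ on log Calabi–Yau surface pairs with *standard coefficients*, for fractional parts supported on the boundary [K2].
* Bogomolov–Sommese vanishing and liftability hold for klt Calabi–Yau surfaces for $p>p_0$ [K1, Theorems 1.2 and 1.3].

These constants $p_0$ come from boundedness arguments and are not explicit. Kawakami suggests in [K2] that a classification of klt Calabi–Yau surfaces might give an explicit value. We obtain optimal bounds without such a classification.

### New results

**Theorem A.** *Let $X$ be a normal projective surface. Assume that either*

1. *$p>7$ and $-K_X$ is pseudo-effective, or*
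2. *$p=7$ and $-K_X-P$ is pseudo-effective for some nef $\mathbb Q$-divisor $P\not\equiv0$.*

*Then for every nef and big $\mathbb Q$-divisor $A$,*
$$H^i(X,\mathcal O_X(K_X+\lceil A\rceil))=0\qquad(i>0).$$

Equivalently, $H^i(X,\mathcal O_X(D))=0$ for $i>0$ whenever $D$ is integral, $\Delta$ has coefficients in $[0,1)$, and $D-K_X-\Delta$ is nef and big. Nothing is assumed about the singularities of $X$ or the support of $\Delta$.

Theorem A contains [Arv, Theorem D] and the vanishing theorem of [ABL]. It covers all log Calabi–Yau surfaces, with arbitrary coefficients, so it gives the vanishing theorem of [K2] with $p_0=7$.

**Theorem B.** *Let $p>7$. Let $\Theta$ be a reduced divisor on a normal projective surface $X$ with $\kappa(K_X+\Theta)\le0$. Then $H^i(X,\mathcal O_X(K_X+\lceil A\rceil))=0$ for $i>0$ and every nef and big $\mathbb Q$-divisor $A$ whose fractional part is supported on $\Theta$.*

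In particular, [K1, Theorem 1.4] holds with $p_0=7$.

A *klt Calabi–Yau surface* is a projective klt surface with $K_X\equiv0$.

**Theorem C.** *Let $X$ be a klt Calabi–Yau surface, with minimal resolution $V$ and reduced exceptional divisor $E$.*

1. *If $p>13$, there is no nonzero map $\mathcal O_X(D)\to\Omega_X^{[1]}$ with $D$ a big Weil divisor.*
2. *If $p>19$, then $(V,E)$ lifts formally to $W(k)$. The lifting is projective if $K_X\not\sim0$.*

**Theorem D.** *The bounds $7$, $13$ and $19$ are optimal. In particular, in characteristic $7$, Kawamata–Viehweg vanishing fails on a smooth K3 surface, and Kodaira vanishing fails for an ample Weil divisor on a K3 surface with singularities $3A_6+A_2+A_1$.*

### Method

We use Kawakami's results for $\kappa=-\infty$, and hence Lacini's classification, as input. They reduce Theorems A and B to klt Calabi–Yau surfaces.

The main case is when $p$ divides the order of $K_X$, so that the canonical cover is inseparable. We replace that cover by the logarithmic form $du/u$, where $u$ trivialises a multiple of $K_X$. For $p\ge11$ we show that the obstruction space to lifting vanishes, except possibly for one type of blown-up Halphen surface in characteristic $11$. We treat that type directly.

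## 2. Conventions and quoted results

On normal surfaces we use Mumford's pullback and intersection numbers. We write $H^i(X,D)$ for $H^i(X,\mathcal O_X(D))$, and $\Omega_X^{[1]}$ for the reflexive hull of $\Omega^1_X$.

Let $A$ be nef and big. By Serre duality, $H^2(X,K_X+\lceil A\rceil)=0$, and $H^1(X,K_X+\lceil A\rceil)$ is dual to $H^1(X,\lfloor -A\rfloor)$. For a birational morphism $g:V\to X$ of normal projective surfaces, $g_*\mathcal O_V(\lfloor-g^*A\rfloor)=\mathcal O_X(\lfloor-A\rfloor)$. Hence
$$H^1(X,\lfloor-A\rfloor)\hookrightarrow H^1(V,\lfloor-g^*A\rfloor).\tag{2.1}$$

We use the following results.

**(Q1)** [K1, Theorem 1.3] Let $p>5$ and let $\Theta$ be reduced on a normal projective surface $X$. Suppose that $\kappa(K_X+\Theta)=-\infty$, or that $K_X+\Theta\equiv0$ and $\Theta\ne0$. Then for every log resolution $g:V\to X$, the pair $(V,g_*^{-1}\Theta+\operatorname{Exc}g)$ lifts to $W(k)$.

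**(Q2)** [K1, Theorem 1.2] If $p>5$ and $X$ is a klt projective surface with $\kappa(K_X)=-\infty$, there is no nonzero map $\mathcal O_X(D)\to\Omega^{[1]}_X$ with $D$ big.

**(Q3)** ([H1]; in this form [K1, Theorem 2.11]) Let $(V,E)$ be a projective snc surface pair that lifts to $W_2(k)$. Let $A$ be nef and big with fractional part supported on $E$. Then $H^1(V,\lfloor-A\rfloor)=0$ and $H^0(V,\Omega_V^1(\log E)(\lfloor-A\rfloor))=0$.

**(Q4)** (A consequence of [T2, Theorem 2.6]) If $A$ is a nef and big $\mathbb Q$-divisor with snc fractional part on a smooth projective surface $V$, then $H^1(V,K_V+\lceil nA\rceil)=0$ for $n\gg0$.

**(Q5)** ([K1, §4]; for $D=0$, [Gra]) Let $p>5$, and let $f:V\to X$ be the minimal resolution of a klt surface, with reduced exceptional divisor $E$. For every Weil divisor $D$, the sheaf $f_*\big(\Omega^1_V(\log E)(\lfloor -f^*D\rfloor)\big)$ is reflexive.

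**(Q6)** [Bla, Theorem C] In characteristic zero, the Cartier index of the canonical divisor of a klt Calabi–Yau surface is at most $21$.

**(Q7)** [RS1, Art, RS2] A K3 surface has no nonzero regular $1$-forms and has Picard number at most $22$. If the Picard number is $22$, the Néron–Severi lattice has discriminant $-p^{2\sigma}$ for an integer $\sigma\ge1$. For $p$ odd, every even lattice of signature $(1,21)$ with discriminant group $(\mathbb Z/p)^2$ is the Néron–Severi lattice of a K3 surface.

Results (Q5) and (Q6) are needed only for Theorem C.

We also use the log minimal model program and abundance for surfaces [T1], and the classical theory of surfaces and elliptic fibrations [Bad]. Klt surface singularities are $F$-pure for $p>5$ [H2]. Their minimal resolution graph is a chain, or a star whose three branches have determinants $(2,2,d)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$ [Kol, §3.3].

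## 3. Preliminaries

Part (a) of the next lemma is Tango's classical argument (see [Muk]). For part (b), compare [CT2, Proposition 3.3].

**Lemma 3.1.** *Let $D$ be a nef and big Weil divisor on a normal projective surface $X$.*

(a) *If $H^1(X,-D)\neq0$, there is a nonzero map $\mathcal O_X(p^{j+1}D)\to\Omega_X^{[1]}$ for some $j\ge0$.*

(b) *If $D$ is effective and $H^1(X,\mathcal O_X)=0$, then $H^1(X,-D)=0$.*

(c) *Suppose $X$ is klt and $p>5$. Let $g:V\to X$ be a resolution, and let $A$ be a nef and big $\mathbb Q$-divisor on $V$ with $g_*A=D$. If $H^1(V,\lfloor-A\rfloor)\ne0$, then $H^1(X,-p^jD)\ne0$ for some $j\ge0$.*

*Proof.* For a $\mathbb Q$-divisor $A$ on a normal projective surface $Y$, define $\mathcal B_Y(A)$ by
$$0\to\mathcal O_Y(\lfloor-A\rfloor)\to \mathrm{Fr}_*\mathcal O_Y(\lfloor-pA\rfloor)\to\mathcal B_Y(A)\to0.\tag{3.1}$$
A rational function is a section of the first sheaf exactly when its $p$-th power is a section of the second. So $\mathcal B_Y(A)$ is a subsheaf of the constant sheaf $k(Y)/k(Y)^p$.

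If $A$ is nef and big, then $H^0(\mathcal B_Y(A))$ is the kernel of $H^1(Y,\lfloor-A\rfloor)\to H^1(Y,\lfloor-pA\rfloor)$. By (2.1) and (Q4), $H^1(Y,\lfloor-p^jA\rfloor)=0$ for $j\gg0$. Therefore
$$H^1(Y,\lfloor-A\rfloor)\ne0\ \Longrightarrow\ H^0(\mathcal B_Y(p^jA))\ne0\text{ for some }j\ge0.\tag{3.2}$$

(a) On the smooth locus, $d$ embeds $\mathcal B_X(p^jD)$ in $\mathrm{Fr}_*\big(\Omega^1_X(-p^{j+1}D)\big)$. Apply (3.2).

(b) We have $\mathcal B_X(p^jD)\subset\mathcal B_X(0)$ and $H^0(\mathcal B_X(0))\subset H^1(\mathcal O_X)=0$. Apply (3.2).

(c) By (3.2) on $V$, some $\mathcal B_X(p^jD)$ has a nonzero section outside a finite subset of $X$. Since $X$ is $F$-pure and $p^jD$ is integral, the sequence (3.1) for $p^jD$ splits locally. Thus $\mathcal B_X(p^jD)$ is reflexive, and the section extends to $X$. It gives a nonzero element of $H^1(X,-p^jD)$. ∎

**Lemma 3.2.** *Let $p>5$, and let $X$ be a klt projective surface with $K_X$ not pseudo-effective. Then $\Omega^1_X\otimes\omega_X$ has no nonzero section on the smooth locus.*

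*Proof.* Such a section survives a $K_X$-MMP, so we may assume that $X$ is a Mori fibre space. If $-K_X$ is ample, apply (Q2) with $D=-K_X$. Otherwise restrict to a general fibre $\mathbb P^1$, on which the sheaf is $\mathcal O(-2)\oplus\mathcal O(-4)$. ∎

For a klt Calabi–Yau surface $X$, let $f:V\to X$ be the minimal resolution, with reduced exceptional divisor $E=\sum E_i$. Write
$$K_V+B=f^*K_X.$$
The coefficients of $B$ lie in $[0,1)$. Its support is the full preimage of the non-canonical points.

We call $X$ **unobstructed** if $H^0(V,\Omega^1_V(\log E)\otimes\omega_V)=0$, and **obstructed** otherwise. This group is dual to $H^2(V,T_V(-\log E))$. So if $X$ is unobstructed, then $(V,E)$ lifts formally to $W(k)$. By (Q3) and (2.1),
$$X\text{ unobstructed}\ \Longrightarrow\ H^1(X,-D)=0\text{ for all nef and big Weil divisors }D.\tag{3.3}$$

**Lemma 3.3.** *Let $p>5$. Every klt Calabi–Yau surface $X$ has a cyclic cover $X'\to X$, étale in codimension one and of degree prime to $p$, such that $X'$ is one of the following:*

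* *an abelian surface;*
* *a K3 surface with rational double points;*
* *a klt Calabi–Yau surface whose canonical class has order $p^e>1$.*

*In the last case we call $X'$ **wild**. Its minimal resolution is rational and has $B\neq0$.*

*Proof.* By abundance, $K_X$ has finite order $mp^e$ with $p\nmid m$. Take the cyclic cover of degree $m$ defined by $p^eK_X$. It is klt, and $p^eK_{X'}\sim0$.

If $K_{X'}\sim0$, then $X'$ is canonical, and its minimal resolution is abelian or K3. Otherwise $X'$ is not canonical, because a smooth surface with $K\equiv0$ has $12K\sim0$. Its minimal resolution $V$ then has $K_V\equiv-B\not\equiv0$, so $V$ is birationally ruled. If the base were irrational, the rational curves in $B$ would be vertical. Then $K_V$ would have degree zero on the ruling, which is absurd. ∎

## 4. K3 surfaces with rational double points

In this section $p\ge11$ and $V$ is a K3 surface.

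**Residues.** Let $0\ne\eta\in H^0(V,\Omega_V^1(\log E))$, with residue $r_i\in k$ along $E_i$. By (Q7), $\eta$ is determined by its residues. The residue sequence gives $\sum r_ic_1(E_i)=0$ in $H^1(V,\Omega^1_V)$. Hence
$$\sum_i r_i\,(E_i\cdot L)=0\ \text{ in }k\qquad\text{for all }L\in\operatorname{Pic}V.\tag{4.1}$$
Taking $L=E_j$ shows that nonzero residues occur only over points whose intersection matrix has determinant divisible by $p$. These are the points of type $A_{mp-1}$. Along such a chain, $r_i=ir_1$. Also, $E$ has at most $21$ components.

**Riemann–Roch.** Let $D$ be a Weil divisor on $X$. Let $R_x$ be the positive definite root lattice of a singular point $x$. The local class of $D$ lies in $R_x^\vee/R_x$. Let $\delta_x$ be the least norm of a vector in this class.

Then $\delta_x=0$ if $D$ is Cartier at $x$. For $A_n$ we have $\delta_x=c(n+1-c)/(n+1)$ for some $0\le c\le n$. For $D_4$ and $D_5$ we have $\delta_x\le1$ and $\delta_x\le5/4$ respectively.

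Put $\delta=\sum\delta_x$. Adding exceptional curves to the strict transform of $D$ gives a divisor $L$ with $f_*L=D$ and $L^2=D^2-\delta$. Since $f_*\mathcal O_V(L)\subset\mathcal O_X(D)$ has finite colength,
$$\chi(X,D)\ge\chi(V,L)=2+\tfrac12L^2,\qquad L^2=D^2-\delta\in2\mathbb Z.\tag{4.2}$$

**Proposition 4.1.** *If $D$ is a nef and big Weil divisor on $X$, then $H^1(X,-D)=0$.*

*Proof.* Resolving the points where $D$ is Cartier does not change the cohomology. So assume that $D$ is non-Cartier at every singular point. By (3.3), we may assume that a form $\eta$ as above exists.

Suppose that $X$ has only one point of type $A_{mp-1}$, and that $m=1$. Apply (4.1) to the strict transform $\widetilde D$. This gives $\sum_i i\,(E_i\cdot\widetilde D)\equiv0\pmod p$, the sum being over that chain. The sum is the local class of $D$ in $\mathbb Z/p$. So $D$ is Cartier there, a contradiction.

Since $E$ has at most $21$ components, the only remaining possibility is $p=11$ with singularities $A_{21}$, $2A_{10}$ or $2A_{10}+A_1$. Then
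$$\delta\le\max\{\tfrac{11}2,\ \tfrac{60}{11}+\tfrac12\}<6.$$
By (4.2), $L^2\ge-4$ and $\chi(X,D)\ge0$. As $H^2(X,D)=0$ and $K_X\sim0$, we get
$$h^0(X,D)\ge h^1(X,D)=h^1(X,-D).$$
If the right side were nonzero, $D$ would be linearly equivalent to an effective divisor. This contradicts Lemma 3.1(b). ∎

## 5. Wild surfaces

This section proves the following.

**Theorem 5.1.** *Let $p\ge11$ and let $X$ be wild. If $p\ge13$, then $X$ is unobstructed. In all cases $H^1(X,-D)=0$ for every nef and big Weil divisor $D$.*

### 5.1. The logarithmic form

Let $q=p^e$ be the order of $K_X$. Choose $u\in k(X)$ with $\operatorname{div}u=qK_X$. By minimality of $q$, the function $u$ is not a $p$-th power. So
$$\eta=du/u\neq0 .$$
Let $G$ be a prime divisor on or over $X$, with log discrepancy $a(G)$. Then $qa(G)$ is an integer, and $\operatorname{ord}_Gu\equiv-qa(G)\pmod q$. Thus $\eta$ has at most a logarithmic pole along $G$, with
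$$\operatorname{res}_G\eta=-q\,a(G)\bmod p,\tag{5.1}$$
and $\eta$ is regular along $G$ when this residue vanishes. In particular $\eta\in H^0(V,\Omega^1_V(\log E))$.

Let $Z$ be the divisorial part of the zero scheme of $\eta$ as a section of $\Omega^1_V(\log E)$. Call $x\in X$ **polar** if $\eta$ has a pole along a component of $f^{-1}(x)$. Polar points exist, since the rational surface $V$ has no nonzero regular $1$-forms.

**Lemma 5.2.** *If $x$ is polar, then $Z\cap f^{-1}(x)=\emptyset$.*

*Proof.* Let $r_i=\operatorname{res}_{E_i}\eta$. Intersecting $\operatorname{div}_Vu$ with any curve $C$ gives
$$\sum_i r_i\,(E_i\cdot C)=0\quad\text{in }\mathbb F_p.\tag{5.2}$$
Number a chain, or a branch followed by the central curve, starting from a free end. Then (5.2) reads
$$r_{j+1}=-E_j^2\,r_j-r_{j-1},\qquad r_0=0.$$
So $r_{j+1}=d_jr_1$, where $d_j$ is the determinant of the first $j$ curves. If $r_1=0$, or if two consecutive residues vanish, then all residues in this sequence vanish.

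For a star, the central residue is nonzero. Suppose it were zero. Two of the branches have determinant $2$ or $3$, so all their residues would vanish. By (5.2) for the central curve, the adjacent residue on the third branch would vanish too. Then all residues would vanish, a contradiction.

Hence, for both chains and stars, a component $E_i$ over $x$ with $r_i=0$ has exactly two neighbours, and both have nonzero residue. Consider
$$0\to\omega_{E_i}\big((E-E_i)|_{E_i}\big)\to\Omega^1_V(\log E)|_{E_i}\xrightarrow{\ \rm res\ }\mathcal O_{E_i}\to0 .$$
If $r_i\ne0$, then $\eta$ has no zero on $E_i$. If $r_i=0$, then $\eta|_{E_i}$ is a nonzero section of the left-hand line bundle, which has degree zero. Again it has no zero. ∎

**From now until the end of §5.4, assume that $X$ is obstructed.** Fix $0\ne\theta\in H^0(V,\Omega^1_V(\log E)\otimes\omega_V)$.

Since $q$ is odd and greater than $1$, we have $H^0(X,K_X)=H^0(X,2K_X)=0$. The first vanishing shows that *every global section of $\Omega^1_V(\log E)$ is closed*. The second gives $\theta\wedge\eta=0$. Hence
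$$\theta=\eta\otimes\sigma,\qquad 0\ne\sigma\in H^0(V,K_V+Z).\tag{5.3}$$

### 5.2. The order of the canonical class

**Lemma 5.3.** *We have $q=p$.*

*Proof.* We first show:

$(*)$ *If $G$ is a divisor over a polar point $x$ and $a(G)<1$, then $p\nmid q\,a(G)$.*

Suppose not. By (5.1), $\eta$ is regular along $G$. By Lemma 5.2, $\sigma$ is a regular $2$-form near $f^{-1}(x)$, so it is also regular along $G$. Let $X_1\to X$ extract only $G$. Then $X_1$ is klt, and $K_{X_1}\equiv-(1-a(G))G$ is not pseudo-effective. But $\theta$ is regular on the smooth locus of $X_1$. This contradicts Lemma 3.2 and proves $(*)$.

Now suppose $e\ge2$, and let $x$ be polar.

*Step 1: the graph of $x$ is not a star.* Suppose it is, with central curve $E_0$ and branch determinants $d_1,d_2,d_3$. Adjunction gives
$$a(E_0)=\frac{\sum 1/d_i-1}{-E_0^2-\sum d_i'/d_i},$$
where $d_i'$ is the determinant of the $i$-th branch without the curve adjacent to $E_0$.

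In the four possible cases the numerator is $1/d$, $1/6$, $1/12$ or $1/30$, and the denominator is an integer multiple of it. So $1/a(E_0)$ is an integer. The central residue is nonzero, so $qa(E_0)$ is an integer prime to $p$. Therefore $a(E_0)=1/q$.

One branch is a single $(-2)$-curve $C$, and $a(C)=(1+1/q)/2$. The monomial divisor $G$ at $E_0\cap C$ with weights $(\frac{p-1}2,1)$ has
$$a(G)=\frac{p-1}{2}\,a(E_0)+a(C)=\frac{q+p}{2q}<1 .$$
Since $p$ divides $qa(G)$, this contradicts $(*)$.

*Step 2: $f^{-1}(x)$ is a single curve, of log discrepancy at most $1/p$.* Let the chain be $E_1,\dots,E_l$. Take its toric fan $v_0,\dots,v_{l+1}$ in $N=\mathbb Z^2$, so that $v_{i-1}+v_{i+1}=-E_i^2\,v_i$.

By adjunction there is a linear function $a:N\to\frac1q\mathbb Z$ with $a(v_0)=a(v_{l+1})=1$ and $a(v_i)=a(E_i)$. Add transversal curve germs at the two ends of the chain. Then each primitive vector $v$ in the interior of the cone defines a monomial divisor over $x$ with log discrepancy $a(v)$.

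Put
$$N'=\{v\in N:\ p\mid q\,a(v)\}.$$
Since $x$ is polar, $N'$ has index $p$ in $N$. It contains $v_0$, $v_{l+1}$ and $pN$. Since $e\ge2$, the function $a$ is not integral on $pN$. So the same cone, taken with the lattice $N'$, defines a non-Gorenstein toric singularity. The interior rays $w_1,\dots,w_m$ of its minimal resolution therefore satisfy $m\geq1$ and $a(w_j)<1$.

Each $w_j$ lies in $pN$. Otherwise the primitive vector of $N$ on its ray would lie in $N'$, contradicting $(*)$. Two consecutive $w_j$ would form a basis of $N'\not\subset pN$. Hence $m=1$.

Write $w_1=pv$ and $v_0+v_{l+1}=bw_1$ with $b\ge2$. Then $(v_0,v)$ and $(v,v_{l+1})$ are bases of $N$. So $l=1$ and $a(E_1)=2/(bp)\le1/p$.

*Step 3: contradiction.* Let $X_1\to X$ be the minimal resolution of the polar points only. Its exceptional curves $G_i$ lie in the smooth locus of $X_1$, and
$$K_{X_1}\equiv-\sum b_iG_i,\qquad \tfrac23<b_i<1 .$$
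Thus $K_{X_1}$ is not nef, and $\rho(X_1)\ge2$. Contract a $K_{X_1}$-negative extremal ray.

If the contraction is a fibration with general fibre $C$, then $2=\sum b_i(G_i\cdot C)$. This is impossible for $\frac23<b_i<1$.

So the contraction is birational. The strict transform $C\subset V$ of the contracted curve has $C^2<0$ and $K_V\cdot C<0$, so it is a $(-1)$-curve. It meets $\sum G_i$, and $B\cdot C=1$. Since $b_i>\frac12$, we get $\sum G_i\cdot C=1$. Then (5.2) has exactly one nonzero term, which is absurd. ∎

All nonzero coefficients of $B$ now lie in $\{1/p,\dots,(p-1)/p\}$. By (5.1), the poles of $\eta$ are exactly the components of $B$. Lemma 5.2 gives
$$Z\cap\operatorname{Supp}B=\emptyset,\qquad K_V\cdot C=0\ \text{ for every component $C$ of }Z.\tag{5.4}$$

### 5.3. The zero divisor does not move

**Lemma 5.4.** *Let $M$ be a general member of a pencil without fixed components on a normal projective surface $Y$. If $M$ is integral and $M^2>0$, then $(K_Y+2M)\cdot M\ge-1$.*

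*Proof.* On the minimal resolution $\widetilde Y$, write the pullback of $K_Y+2M$ as $K_{\widetilde Y}+2\widetilde M+\sum\gamma_iG_i$. Here $\widetilde M$ is the strict transform, $\widetilde M^2\ge0$, and all $\gamma_i\ge0$. Then
$$(K_Y+2M)\cdot M\ge-2+\widetilde M^2+\sum\gamma_i\,(G_i\cdot\widetilde M).$$
We are done if $\widetilde M^2\ge1$. Otherwise $\widetilde M$ meets some $G_i$, since $M^2>0$. Put $n=-G_i^2$. Intersecting the pullback with $G_i$ gives $0\ge(n-2)+2-n\gamma_i$. So $\gamma_i\ge1$. ∎

**Lemma 5.5.** *We have $h^0(V,Z)=1$.*

*Proof.* Suppose that $h\in H^0(V,Z)$ is a nonconstant rational function. As $V$ is rational, the algebraic closure of $k(h)$ in $k(V)$ has the form $k(t)$. Choose $t$ so that $h$ has a pole at $t=\infty$. Then the pole divisor $M_\infty$ of $t$ satisfies $M_\infty\le Z$.

The general member $M$ of the pencil defined by $t$ is integral [Bad, Corollary 7.3]. By (5.4), $K_V\cdot M=B\cdot M=0$, so $M^2$ is even. Both $\eta$ and $t\eta$ are global logarithmic forms, so both are closed. Hence $dt\wedge\eta=0$. Also $dt\neq0$, since $t$ is not a $p$-th power.

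Define a contraction $V\to X_1$ as follows.

* If $M^2\ge2$, put $X_1=X$.
* If $M^2=0$, then $t$ is an elliptic fibration (as $p>3$) and $B$ is vertical. Contract exactly the vertical components of $E$.

In both cases $B$ is contracted. So $K_{X_1}\equiv0$, and $\eta$ is a regular $1$-form on the smooth locus of $X_1$. Let $Z_1$ be its zero divisor there, and let $M_1$ be the image of $M$. Every component of $E$ in $M_\infty$ is contracted, so $Z_1$ contains the image of $M_\infty$. Thus $Z_1-M_1$ is linearly equivalent to an effective divisor.

Let $\psi:X_1\to Y$ be the quotient by the foliation $\ker dt=\ker\eta$. The surface $Y$ is normal, with function field $k(V)^p(t)$, and $\psi$ is purely inseparable of degree $p$. The foliation has first Chern class $Z_1-K_{X_1}$. The canonical bundle formula for such quotients [RS1, Eke] gives
$$\psi^*K_Y\sim K_{X_1}-(p-1)(Z_1-K_{X_1})\equiv-(p-1)Z_1 .$$
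The function $t$ defines a pencil on $Y$. Its general member $M_Y$ satisfies $\psi^*M_Y=M_1$, so $M_Y$ is integral.

Suppose $M^2\ge2$. Then $Z_1\cdot M_1\ge M_1^2\ge M^2\geq2$, so
$$(K_Y+2M_Y)\cdot M_Y=\frac{-(p-1)Z_1\cdot M_1+2M_1^2}{p}\le-\frac{2(p-3)}p<-1 .$$
This contradicts Lemma 5.4.

Suppose $M^2=0$. Then $M_Y$ is a general fibre of a morphism $Y\to\mathbb P^1$. It has geometric genus one, and $K_Y\cdot M_Y\le0$. So it is a smooth elliptic curve. Moreover $-K_Y-(p-1)M_Y$ is pseudo-effective. This remains true on the minimal resolution of $Y$, and then on its relatively minimal model $Y'$. But the canonical bundle formula for elliptic fibrations gives $K_{Y'}\equiv cM_Y$ with $c\ge\chi(\mathcal O_{Y'})-2\ge-2$. Hence $p-1\le2$, a contradiction. ∎

### 5.4. The structure of an obstructed wild surface

**Lemma 5.6.** *We have $p=11$. There is a relatively minimal rational elliptic surface $S$ with a multiple fibre $11F_0$ and a fibre $F_1$ of type $\mathrm{II}^*$, such that:*

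* *$V$ is the blow-up of $S$ at the intersection of the components of $F_1$ of multiplicities $5$ and $6$;*
* *$11B$ is the strict transform of $F_1$.*

*Proof.* By (5.3), there is a minimal divisor $0\le F\le Z$ with $H^0(V,K_V+F)\ne0$. It is nonzero because $V$ is rational.

The divisor $F$ is nef. Indeed, suppose $F\cdot C<0$ for a component $C$. Then $(K_V+F)\cdot C<0$ by (5.4), so $C$ is a fixed component of $|K_V+F|$. This contradicts minimality.

Riemann–Roch gives $h^0(V,F)\ge1+F^2/2$. By Lemma 5.5, $F^2=0$.

Take $F'\in|K_V+F|$. Since $p(K_V+B)\sim0$, we have $pF'+pB\sim pF$. These two divisors differ, because $B\ne0$ is disjoint from $F$. So $|pF|$ has a nonzero moving part. By the Hodge index theorem, the moving part is numerically proportional to $F$.

It therefore defines a fibration $V\to\mathbb P^1$ whose fibre $M$ is numerically proportional to $F$. Since $K_V\cdot M=B\cdot M=0$, the fibration is elliptic and $B$ is vertical.

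Let $\nu:V\to S$ be the relatively minimal model. As $S$ is rational, it has at most one multiple fibre $mF_0$, and $-K_S\equiv M/m$. Here $m=1$ if there is no multiple fibre.

By Zariski's lemma, $F$ is a sum of rational multiples of fibres. Since $h^0(V,F)=1$, we must have $m>1$, and $F$ must be a multiple of $\nu^*F_0$. In particular, $B$ is disjoint from the multiple fibre.

The integral divisor $\nu_*(pB)\equiv(p/m)M$ is therefore a sum of $p/m$ non-multiple fibres. Hence $m=p$, and $\nu_*(pB)=F_1$ is a single fibre. Since $K_V+B\equiv0$,
$$K_V+B=\nu^*\big(K_S+\tfrac1pF_1\big).$$
The support of $B$ is negative definite, so $\nu$ is not an isomorphism. Since $B\ge0$, each successive centre of blow-up must have multiplicity at least $1$ in the crepant boundary. So $F_1$ has a point of multiplicity at least $p\ge11$.

In Kodaira's list, the only such point is the intersection of the components of multiplicities $5$ and $6$ in type $\mathrm{II}^*$. Its multiplicity is $11$, so $p=11$. After this blow-up, the new curve has coefficient $0$, and the boundary has multiplicity at most $10/11$ everywhere. So there is no further blow-up. ∎

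**Lemma 5.7.** *There is no nonzero map $\mathcal O_X(11D)\to\Omega_X^{[1]}$ with $D$ a nef and big Weil divisor.*

*Proof.* Suppose there is one. Its wedge product with $\eta$ lies in $H^0(X,K_X-11D)=0$. So the map factors through the saturated subsheaf $\mathcal O_X(f_*Z)$ determined by $\eta$. Thus $f_*Z-11D$ is linearly equivalent to an effective divisor.

We first compute the Weil divisor classes on $X$. The support of $B$ consists of two chains, with self-intersections $(-2,-2,-2,-2,-3)$ and $(-2,-3,-2,-2)$. Each has determinant $11$. Let $\Lambda_0\subset\operatorname{Pic}V$ be the lattice they span. The class $K_V\equiv-B$ has order $11$ modulo $\Lambda_0$, so $\Lambda_0+\mathbb ZK_V$ is unimodular of rank $9$.

Since $\rho(V)=11$, its orthogonal complement $\Lambda$ is a unimodular direct summand of signature $(1,1)$. It is even, being orthogonal to $K_V$. So $\Lambda$ is the hyperbolic plane.

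The class $F_0\equiv-\nu^*K_S$ is a primitive isotropic vector of $\Lambda$. Complete it to a standard basis $F_0,F_0'$. The only vectors of square $-2$ in $\Lambda$ are $\pm(F_0'-F_0)$. Hence $E$ has at most one component $\Gamma$ outside $B$. If $\Gamma$ exists, then $\Lambda/\mathbb Z\Gamma$ is generated by $F_0$. In that case every Weil divisor on $X$ is numerically an integer multiple of $f_*F_0$.

Next we compute $f_*Z$. On a general fibre $M$, the bundle $\Omega^1_V|_M$ is an extension of $\mathcal O_M$ by $\mathcal O_M$. So its nonzero section $\eta|_M$ has no zeros. Hence every component of $Z$ that is not $f$-exceptional is vertical.

By (5.4), $Z$ has no component in the fibre containing $B$. All other fibres are irreducible, because $\rho(S)=10$ and $F_1$ has nine components. By Lemma 5.5, $Z$ contains no full fibre. Therefore
$$f_*Z=j\,f_*F_0,\qquad 0\le j\le10 .$$
This divisor is big and $F_0^2=0$, so $\Gamma$ exists. Then $D\equiv d\,f_*F_0$ for an integer $d\ge1$. This gives $11d\le j\le10$, a contradiction. ∎

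### 5.5. Proof of Theorem 5.1

If $X$ is unobstructed, the vanishing is (3.3). If $X$ is obstructed, then $p=11$ by Lemma 5.6. The vanishing then follows from Lemma 3.1(a) and Lemma 5.7, applied to $11^jD$. ∎

## 6. Proofs of Theorems A and B

**Proposition 6.1.** *Let $p\ge11$. If $X$ is a klt Calabi–Yau surface and $D$ is a nef and big Weil divisor, then $H^1(X,-D)=0$.*

*Proof.* Let $\pi:X'\to X$ be as in Lemma 3.3. The sheaf $\mathcal O_X(-D)$ is a direct summand of $\pi_*\mathcal O_{X'}(-\pi^*D)$, so we may replace $X$ by $X'$. On an abelian surface a nef and big divisor is ample, and the vanishing is classical. The other two cases are Proposition 4.1 and Theorem 5.1. ∎

*Proof of Theorem B.* We must show that $H^1(X,\lfloor-A\rfloor)=0$. Take a log resolution $V$, and let $E$ be the strict transform of $\Theta$ plus the reduced exceptional divisor. Then $\kappa(K_V+E)\le\kappa(K_X+\Theta)\leq 0$. By (2.1), we may work on $(V,E)$, and we write $A$ also for its pullback.

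If $\kappa(K_V+E)=-\infty$, apply (Q1) and (Q3). Otherwise, the minimal model program and abundance give $g:V\to X_0$ such that $(X_0,g_*E)$ is dlt and $K_{X_0}+g_*E\equiv0$.

Suppose $g_*E\neq0$. Take a log resolution of $(X_0,g_*E)$ that dominates $V$. By (Q1), it lifts together with the strict transform of $g_*E$ and all exceptional curves. These curves support the fractional part of the pullback of $A$. Conclude by (Q3) and (2.1).

Suppose $g_*E=0$. Then $X_0$ is a klt Calabi–Yau surface, and $g_*A$ is integral, nef and big. Conclude by Lemma 3.1(c) and Proposition 6.1. ∎

*Proof of Theorem A.* On the minimal resolution, the anticanonical divisor is the pullback of $-K_X$ plus an effective divisor. So the hypotheses persist, and by (2.1) we may assume that $X$ is smooth.

We first absorb the nef part of the boundary, as in [CT1, Proposition A.1] and [ABL, §4]. Let $\lceil A\rceil-A=P'+N$ be the Zariski decomposition. Then $A+P'=\lceil A\rceil-N$ is nef and big, and has the same round-up as $A$. So we may assume that the fractional part of $A$ has negative definite support.

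Let $g:V\to X$ be a log resolution of this support. Let $E$ be the union of its strict transform and the exceptional curves. Then $E$ is negative definite.

Let $\operatorname{pr}$ be the orthogonal projection of $N^1(V)_{\mathbb R}$ onto the orthogonal complement of the components of $E$. It kills these components. It sends any other curve $C$ to $C$ plus an effective combination of them. So it preserves pseudo-effectivity.

Suppose $G\in|m(K_V+E)|$ with $m>0$. Then $\operatorname{pr}(G)=m\operatorname{pr}(g^*K_X)$ is effective, and its negative is pseudo-effective. So it is zero, and $G$ is supported on $E$. By negative definiteness, $G$ is the only member of its linear system. Hence $\kappa(K_V+E)\le0$. Case (1) now follows from Theorem B and (2.1).

In case (2), the existence of $G$ would also force $\operatorname{pr}(g^*P)=0$. The nef class $g^*P$ would then lie in a negative definite subspace, so $P\equiv0$. This is excluded. Hence $\kappa(K_V+E)=-\infty$, and we conclude by (Q1), (Q3) and (2.1). ∎

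## 7. Proof of Theorem C

**Part (1).** Let $p\ge17$, and suppose $\mathcal O_X(D)\subset\Omega_X^{[1]}$ with $D$ big. We may assume that this subsheaf is saturated.

Run a $D$-MMP. It is a $(K_X+\varepsilon D')$-MMP for an effective $D'\sim_{\mathbb Q}D$ and small $\varepsilon>0$. Then take the cover of Lemma 3.3. We may thus assume that $D$ is nef and big, that $\mathcal O_X(D)$ is still saturated, and that $X$ is abelian, K3 or wild.

The abelian case is impossible, because $\Omega^1_X$ is trivial. By (Q5) and (Q3), $X$ is obstructed. So $X$ is not wild, by Theorem 5.1.

Thus $X$ is an obstructed K3 surface. By the residue computation in §4, we have $p\in\{17,19\}$, and $X$ has exactly one point $x$ of type $A_{p-1}$. Moreover $H^0(V,\Omega^1_V(\log E))$ is spanned by one form $\eta$, whose residues over $x$ are all nonzero.

By (Q5), $\eta$ spans $H^0(X,\Omega^{[1]}_X)$. Since $H^0(X,-D)=0$, it is a section of $\mathcal O_X(D)$. So $h^0(X,D)=1$, and $D$ is linearly equivalent to the zero divisor of $\eta$. This divisor avoids $x$, so $\delta_x=0$.

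By (4.2), $L^2\le-2$, and hence $\delta>2$. The other singular points have total rank at most $22-p\le5$. A point of rank $1,2,3,4,5$ contributes to $\delta$ at most $\frac12,\frac23,1,\frac65,\frac32$ respectively. So $p=17$, $L^2=-2$, and the other points are either

* $5A_1$, with $\delta=\frac52$ and $D^2=\frac12$, or
* $3A_1+A_2$, with $\delta=\frac{13}6$ and $D^2=\frac16$.

In both cases the curves $E_i$ and the integral class $6f^*D$ span a sublattice of rank $22$ in $\operatorname{NS}(V)$. Its discriminant has $17$-adic valuation $1$. By (Q7), this valuation must be even, a contradiction.

**Part (2).** Let $p\ge23$. We first show that there is no wild surface. By Theorem 5.1, its pair $(V,E)$ would lift formally to $W(k)$, and projectively because $H^2(V,\mathcal O_V)=0$.

On the geometric generic fibre, $K+B$ has square zero and degree zero against an ample class. So it is numerically trivial. Contracting the lifted curves gives a klt Calabi–Yau surface in characteristic zero. Its canonical index is divisible by $p$, since a polar curve has a coefficient in $B$ with denominator divisible by $p$. This contradicts (Q6).

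So the cover $X'$ of Lemma 3.3 is K3 or abelian.

Suppose $X'$ is K3. It has no point of type $A_{mp-1}$, so $H^0(X',\Omega^{[1]}_{X'})=0$ by §4 and (Q5). A nonzero section of $\Omega^1_V(\log E)\otimes\omega_V$ would pull back to a nonzero element of this group. Hence $X$ is unobstructed.

Suppose $X'$ is abelian. Then $X=X'/G$, where $G$ is cyclic of order prime to $p$ and acts freely in codimension one. Deformations of abelian varieties are unobstructed, and $G$ has no higher cohomology on $k$-vector spaces. So $X'$ lifts formally together with its $G$-action. The actions of the stabilisers linearise along the lifted fixed points. The quotient is therefore étale locally a constant family of toric singularities, and its toric minimal resolution lifts $(V,E)$.

Finally, if $K_X\not\sim0$, then $H^2(V,\mathcal O_V)=0$. So an ample line bundle lifts, and the lifting is projective. ∎

## 8. Proof of Theorem D

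### Characteristic 7

Let $R=A_6\oplus A_6\oplus A_6\oplus A_2\oplus A_1$, taken negative definite. On a summand $A_n$ with simple roots $e_1,\dots,e_n$, put
$$\Delta_c=\sum_{i=1}^n\Big\{\frac{ci}{n+1}\Big\}e_i\qquad(1\le c\le n),$$
where braces denote the fractional part. Then $\Delta_c\cdot e_i\in\mathbb Z$ and $\Delta_c^2=-c(n+1-c)/(n+1)$.

Let $\Delta$ be the sum of these vectors with $c=3,3,2,1,1$ on the five summands. Then
$$\Delta^2=-\Big(\frac{12}7+\frac{12}7+\frac{10}7+\frac23+\frac12\Big)=-\frac{253}{42}.$$
Adjoin a vector $h$ orthogonal to $R$ with $h^2=1/42$. Set
$$\ell=h+\Delta,\qquad N=R+\mathbb Z\ell .$$
Then $\ell^2=-6$. So $N$ is an even lattice of signature $(1,21)$, with $|\det N|=7^3\cdot6/42=49$.

The form on $R/7R$ has a three-dimensional radical, and a subspace of dimension at least two in it is orthogonal to $\ell$. Hence $N^\vee/N\cong(\mathbb Z/7)^2$. By (Q7), $N\cong\operatorname{NS}(V)$ for a K3 surface $V$ in characteristic $7$.

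After applying a sign and reflections, we may assume that $h$ is nef. The $(-2)$-curves orthogonal to $h$ form a system of simple roots of $h^\perp=R$. After applying the Weyl group of $R$, we may assume that they are the $e_i$.

Choose an integral divisor in the class $\ell$. Then $A=\ell-\Delta\equiv h$ is nef and big, and $\lceil A\rceil=\ell$. But
$$\chi(V,K_V+\lceil A\rceil)=2+\tfrac12\ell^2=-1 .$$
Thus $H^1(V,K_V+\lceil A\rceil)\ne0$.

Contract the $e_i$ by $f:V\to X$. The surface $X$ has $K_X\sim0$, Picard number one and singularities $3A_6+A_2+A_1$. The Weil divisor $D=f_*\ell$ is ample. By Lemma 3.1(c), $H^1(X,-7^jD)\ne0$ for some $j\geq0$. So Theorem A(1) and Theorem B both fail for $p=7$.

### Characteristic 13

Give $t,s,x,y$ the weights $1,4,10,15$, and let
$$X=\{y^2=x^3+s^5x+t^{26}s\}\subset\mathbb P(1,4,10,15).$$
This is a well-formed hypersurface whose degree $30$ is the sum of the weights. The singular points of its affine cone satisfy
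$$y=3x^2+s^5=5s^4x+t^{26}=0 .$$
If $t=0$, the only solution is the origin. So $X$ has tame cyclic quotient singularities along $H=\{t=0\}$. On the chart $t=1$ there are finitely many solutions, all with $x\ne0$. The Hessian has rank at least two there, so these points are of type $A$. Hence $X$ is klt and $K_X\sim0$.

In characteristic $13$, the derivation $t\,\partial/\partial t$ kills the equation. It induces a vector field on $X$ that vanishes along the ample divisor $H$. The field is nonzero, since it sends $s/t^4$ to $-4s/t^4$. Therefore
$$\mathcal O_X(H)\subset T_X\cong\Omega_X^{[1]}.$$
So Theorem C(1) fails for $p=13$.

### Characteristic 19

The need to exclude $19$ was observed in [K1]. Here is an argument that also covers formal liftings.

Repeat the lattice construction with $R=A_{18}\oplus A_2\oplus A_1$ and $h^2=19/6$. Take $\Delta$ to be zero on $A_{18}$, and take $c=1$ on the other two summands. Then $\ell^2=2$. The lattice $N$ is the orthogonal sum of $A_{18}$ and a lattice of determinant $\pm19$, so $N^\vee/N\cong(\mathbb Z/19)^2$. We obtain a K3 surface with rational double points for which $E$ has $21$ components.

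Suppose $(V,E)$ had a formal lifting $\mathcal V$ over $W(k)$. The classes of the lifted curves would span a nondegenerate sublattice of rank $21$ in $\mathrm{Fil}^1H^2_{\rm dR}(\mathcal V/W(k))$. But $\mathrm{Fil}^1$ has rank $21$ and has the nonzero radical $\mathrm{Fil}^2$. So Theorem C(2) fails for $p=19$. ∎

## References

* [ABL] E. Arvidsson, F. Bernasconi, J. Lacini, *On the Kawamata–Viehweg vanishing theorem for log del Pezzo surfaces in positive characteristic*, Compos. Math. 158 (2022); arXiv:2006.03571.
* [Art] M. Artin, *Supersingular K3 surfaces*, Ann. Sci. École Norm. Sup. 7 (1974).
* [Arv] E. Arvidsson, *On the Kodaira vanishing theorem for log del Pezzo surfaces in positive characteristic*, arXiv:2002.00679.
* [Bad] L. Bădescu, *Algebraic Surfaces*, Springer, 2001.
* [Ber] F. Bernasconi, *Kawamata–Viehweg vanishing fails for log del Pezzo surfaces in characteristic 3*, arXiv:1709.09238.
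* [Bhu] S. Bhutani, *On Kawamata–Viehweg vanishing for surfaces of del Pezzo type over imperfect fields*, arXiv:2509.18397.
* [Bla] R. Blache, *The structure of l.c. surfaces of Kodaira dimension zero, I*, J. Algebraic Geom. 4 (1995).
* [CT1] P. Cascini, H. Tanaka, *Smooth rational surfaces violating Kawamata–Viehweg vanishing*, arXiv:1607.08542.
* [CT2] P. Cascini, H. Tanaka, *Purely log terminal threefolds with non-normal centres in characteristic two*, arXiv:1607.08590.
* [Eke] T. Ekedahl, *Foliations and inseparable morphisms*, Proc. Sympos. Pure Math. 46, Part 2 (1987).
* [Gra] P. Graf, *Differential forms on log canonical spaces in positive characteristic*, arXiv:1905.01968.
* [H1] N. Hara, *A characterization of rational singularities in terms of injectivity of Frobenius maps*, Amer. J. Math. 120 (1998).
* [H2] N. Hara, *Classification of two-dimensional F-regular and F-pure singularities*, Adv. Math. 133 (1998).
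* [Jia] X. Jiang, *Boundedness and Kawamata–Viehweg vanishing for threefolds of Fano type in large characteristic*, arXiv:2611.32354.
* [K1] T. Kawakami, *Bogomolov–Sommese vanishing and liftability for surface pairs in positive characteristic*, Adv. Math. 409 (2022); arXiv:2108.03768.
* [K2] T. Kawakami, *On the Kawamata–Viehweg vanishing theorem for log Calabi–Yau surfaces in large characteristic*, arXiv:2211.08751.
* [Kol] J. Kollár, *Singularities of the Minimal Model Program*, Cambridge University Press, 2013.
* [Lac] J. Lacini, *On rank one log del Pezzo surfaces in characteristic different from two and three*, arXiv:2005.14544.
* [Muk] S. Mukai, *Counterexamples to Kodaira's vanishing and Yau's inequality in positive characteristics*, Kyoto J. Math. 53 (2013).
* [RS1] A. N. Rudakov, I. R. Shafarevich, *Inseparable morphisms of algebraic surfaces*, Izv. Akad. Nauk SSSR Ser. Mat. 40 (1976).
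* [RS2] A. N. Rudakov, I. R. Shafarevich, *Surfaces of type K3 over fields of finite characteristic*, J. Soviet Math. 22 (1983).
* [T1] H. Tanaka, *Minimal models and abundance for positive characteristic log surfaces*, Nagoya Math. J. 216 (2014).
* [T2] H. Tanaka, *The X-method for klt surfaces in positive characteristic*, J. Algebraic Geom. 24 (2015).
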